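# Sub-additivity of dp-rank by a maximality argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kaplan, Onshuus and Usvyatsov that dp-rank is sub-additive in every first-order theory. We enlarge the base once, by a Löwenheim–Skolem argument, and take a maximal subfamily of sequences that remain mutually indiscernible. The proof uses no average types, limit types or Morley sequences, and no induction on the number of sequences. One argument covers finite and infinite ranks.

## 1. Introduction

We work in a monster model of an arbitrary complete theory $T$, which is not assumed to be NIP. Sequences are infinite, linearly ordered sequences of finite tuples, and $+$ denotes concatenation. Given a family $(I_t)_{t\in X}$ and $Q\subseteq X$, we write $I_Q$ for the set of elements occurring in the $I_t$ with $t\in Q$. The family is *mutually indiscernible over $A$* if each $I_t$ is indiscernible over $AI_{X\setminus\{t\}}$.

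Let $\kappa$ be a finite or infinite cardinal. Following [2], we write $\operatorname{rk}(a/A)\le\kappa$ if, among any $1+\kappa$ sequences mutually indiscernible over $A$, at least one is indiscernible over $Aa$. This depends only on $\operatorname{tp}(a/A)$. In the convention of [3], the same condition is written $\operatorname{dp-rk}(a/A)<1+\kappa$.

**Theorem** (Kaplan–Onshuus–Usvyatsov). *Let $\kappa,\lambda$ be finite or infinite cardinals. If $\operatorname{rk}(a/A)\le\kappa$ and $\operatorname{rk}(b/Aa)\le\lambda$, then*
$$\operatorname{rk}(ab/A)\le\kappa+\lambda.$$
*In particular, this holds if $\operatorname{rk}(a/A)\le\kappa$ and $\operatorname{rk}(b/A)\le\lambda$.*

The finite case is the main theorem of [2] (Theorem 4.8), and the infinite case is Theorem 4.11 there. All the difficulty lies in the following statement, from which the theorem follows by counting.

**Proposition.** *Suppose that $\operatorname{rk}(a/A)\le\kappa$ and that $(I_t)_{t\in X}$ is mutually indiscernible over $A$. Then there is $Q\subseteq X$ with $|X\setminus Q|<1+\kappa$ such that $(I_t)_{t\in Q}$ is mutually indiscernible over $Aa$.*

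For finite $\kappa$ and $X$ this is [2, Proposition 4.4]. The general form is [3, Proposition 4.17].

### Previous proofs

The proof for finite ranks in [2] has three stages.

1. Average types along ultrafilters are used to prolong a sequence while preserving its indiscernibility over many sets at once (Section 3).
2. Successive prolongations are used to move witnesses of non-indiscernibility into the base (Lemma 4.6).
3. An induction on an auxiliary property $S_{k,n}$ applies that lemma repeatedly (Proposition 4.7).

Infinite ranks are treated by a different argument.

The simplest earlier proof that I know is the streamlined one in Simon's book [3, Proposition 4.17]. It also separates finite from infinite ranks, and in the finite case it combines limit types with an induction on the number of sequences.

Guingona and Hill [1] adapted the method of [2] to op-dimension. Simon's treatment of op-dimension [4, Proposition 4.3] is uniform in the cardinal. However, it assumes NIP, uses limit types, and yields only "mutual stability", which is weaker than mutual indiscernibility.

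### What is new

The statements are known, and the contribution is the proof in Section 3. It shows that for a suitable $B\supseteq A$, **any maximal subfamily that is mutually indiscernible over $Ba$ satisfies the Proposition**. The set $B$ is obtained by closing under witnesses. This removes the special prolongations, the induction, and the separate argument for infinite ranks. The rank hypothesis is applied once. The only preliminaries are two routine facts, which the earlier proofs also use and which are proved in Section 2.

I take from [2] the reduction of the Theorem to the Proposition, and the idea of putting extra terms of the sequences into the base. The last step of the proof is the standard observation that adding parameters whose type is finitely satisfiable in the base preserves indiscernibility.

## 2. Two routine facts

**Fact 1.** *If $\operatorname{rk}(a/A)\le\kappa$ and $A\subseteq B$, then $\operatorname{rk}(a/B)\le\kappa$.*

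*Proof.* Suppose that $1+\kappa$ sequences $I_t$ are mutually indiscernible over $B$ and that none is indiscernible over $Ba$. For each $t$, choose a finite tuple $e_t$ from $B$ such that $I_t$ is not indiscernible over $e_ta$, and append $e_t$ to every term of $I_t$. The new sequences are mutually indiscernible over $A$ and none is indiscernible over $Aa$, a contradiction. ∎

**Fact 2.** *Sequences mutually indiscernible over $A$ can be extended to any larger index orders so that they remain mutually indiscernible over $A$.*

*Proof.* Mutual indiscernibility says that, when increasing tuples are chosen from finitely many given sequences of the family, their joint type over $A$ depends only on their lengths. Impose these same types on variables indexed by the larger orders. Any finitely many of the conditions are satisfied in the original sequences, since these are infinite. By compactness there is a realization. Its restriction to the old indices has the same type over $A$ as the original family, so an automorphism over $A$ makes the two coincide. ∎

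## 3. The proof

*Proof of the Proposition.* Let $\mu$ be an infinite cardinal bounding $|T|$, $|A|$, $|X|$ and the size of each index order. By Fact 2, extend the sequences on the left to sequences $L_t+I_t$, mutually indiscernible over $A$, where each $L_t$ has order type $\mu^+$.

**The base.** For $\alpha<\mu^+$, let $B_\alpha$ consist of $A$ and the elements of the first $\alpha$ terms of every $L_t$. There is $\delta<\mu^+$ such that $B=B_\delta$ satisfies:

> $(*)$ Every formula over $BaI_X$ that is satisfied by a tuple from $L_X$ is satisfied by a tuple from $B$.

Indeed, there are at most $\mu$ formulas over $B_\alpha aI_X$. So those that have a solution in $L_X$ all have one in a single $B_{\alpha'}$ with $\alpha<\alpha'<\mu^+$. Take $\delta=\sup\{0,0',0'',\dots\}$.

Let $J_t$ be the infinite sequence that remains when the first $\delta$ terms of $L_t$ are removed.

**A maximal subfamily.** Mutual indiscernibility has finite character, so there is a maximal $Q\subseteq X$ such that $(I_t)_{t\in Q}$ is mutually indiscernible over $Ba$. It suffices to show that $|X\setminus Q|<1+\kappa$.

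Suppose not. The sequences $(J_s+I_s)_{s\in X\setminus Q}$ are mutually indiscernible over $BI_Q$, because a final segment of an indiscernible sequence is indiscernible over the terms preceding it. By Fact 1, for some $s\notin Q$,
$$J_s+I_s\ \text{ is indiscernible over }\ BaI_Q. \tag{1}$$

By maximality, $(I_t)_{t\in Q\cup\{s\}}$ is not mutually indiscernible over $Ba$. By (1), the failure is not at $I_s$, so it is at some $I_q$ with $q\in Q$. Thus there are increasing tuples $u,v$ from $I_q$ and a formula $\varphi(x,y)$ over $BaI_{Q\setminus\{q\}}$ such that
$$\varphi(u,y)\wedge\neg\varphi(v,y)$$
is satisfied by an increasing tuple from $I_s$.

The displayed formula is over $BaI_Q$. By (1), it is satisfied by a tuple from $J_s$. By $(*)$, it is then satisfied by a tuple from $B$. Hence $I_q$ is not indiscernible over $BaI_{Q\setminus\{q\}}$, contrary to the choice of $Q$. ∎

*Proof of the Theorem.* Take $1+\kappa+\lambda$ sequences mutually indiscernible over $A$. By the Proposition, after discarding fewer than $1+\kappa$ of them, the rest are mutually indiscernible over $Aa$.

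At least $1+\lambda$ sequences remain. Indeed, if $\kappa+\lambda$ is finite we discarded at most $\kappa$, and if it is infinite we discarded fewer than $\kappa+\lambda$. Since $\operatorname{rk}(b/Aa)\le\lambda$, one of the remaining sequences is indiscernible over $Aab$. So $\operatorname{rk}(ab/A)\le\kappa+\lambda$.

The last sentence of the Theorem follows from Fact 1. ∎

## 4. A variant for finite ranks

This section is not needed above. The finite case of the Theorem uses the Proposition only for finite $\kappa=k$ and $X=\{1,\dots,n\}$. In that case one can also avoid the long sequences $L_t$, at the price of keeping the induction of [2, Proposition 4.7]. Average types are still unnecessary: it is enough to choose the witnesses first and cut the sequences afterwards.

By Fact 2, assume that the $I_s$ have no first or last term. We induct on $n$, for all $A$ at once. The case $n\le k$ is trivial, so let $n>k$ and suppose that the conclusion fails.

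For each $s$, apply the induction hypothesis to the other $n-1$ sequences over $AI_s$, using Fact 1. This gives $Q_s\subseteq X\setminus\{s\}$, of size at least $n-1-k$, such that $(I_t)_{t\in Q_s}$ is mutually indiscernible over $AaI_s$. Since $Q_s\cup\{s\}$ does not satisfy the conclusion, $I_s$ is not indiscernible over $AaI_{Q_s}$. Choose increasing tuples $u_s,v_s$ of equal length from $I_s$, and a finite tuple $d_s$ from $I_{Q_s}$, with
$$\operatorname{tp}(u_s/Aad_s)\ne\operatorname{tp}(v_s/Aad_s).$$

Now cut each $I_s$ into infinite pieces $H_s+K_s$ with $u_s,v_s$ in $H_s$. By the choice of $Q_s$, some tuple from $K_{Q_s}$ has the same type as $d_s$ over $AaI_s$. So no $H_s$ is indiscernible over $AK_Xa$. But the $n>k$ sequences $H_s$ are mutually indiscernible over $AK_X$, which contradicts Fact 1. ∎
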